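\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Computing Gromov-Hausdorff Distance in Euclidean Space:\\ Exact on the Line, Hard Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gromov-Hausdorff distance $d_{GH}$ between two sets of at most $n$ points on the real line can be computed exactly in $O(n\log n)$ time, and that this running time is optimal. The best previous polynomial-time algorithm, due to Majhi, Vitter, and Wenk, has approximation factor $\frac54$, and achieving any smaller factor was conjectured to be NP-hard. Our algorithm rests on a structure theorem: an optimal correspondence can be obtained from an isometry of the line by at most one local twist. We also show that the line is the only tractable case, unless $\mathrm{P}=\mathrm{NP}$. Computing $d_{GH}$ is strongly NP-hard in $\R^2$, and approximating it within any constant factor is NP-hard in $\R^4$.
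\end{abstract}

\section{Introduction}

The Gromov-Hausdorff distance compares two shapes through their internal distances alone. This makes it a natural measure for shape matching, but its definition involves a search through exponentially many matchings. For finite $X,Y\subset\R^d$, Majhi, Vitter, and Wenk \cite{MVW} raised three questions about this search:
\begin{enumerate}
\item[(i)] whether $d_{GH}(X,Y)$ has an exact polynomial-time algorithm,
\item[(ii)] failing that, whether it has a good polynomial-time approximation, and
\item[(iii)] failing that, whether approximating it is NP-hard.
\end{enumerate}
We answer the first question in every dimension. We also show that constant-factor approximation is NP-hard from dimension four on.

\paragraph{Background and Related Work}
All sets in this paper are finite and non-empty. We use the following form of the distance; see \cite{BBI}.

\begin{definition}[Gromov-Hausdorff Distance]
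A \emph{correspondence} is a set $\C\subseteq X\times Y$ of \emph{edges} that covers every point of $X$ and of $Y$. The \emph{distortion} of two edges $(x,y),(x',y')$ is $\bigl||x-x'|-|y-y'|\bigr|$, and $Dist(\C)$ is the largest distortion of two edges of $\C$. Then
\[ d_{GH}(X,Y)=\tfrac12\min_{\C}Dist(\C). \]
\end{definition}

Let $d_{H,iso}(X,Y)$ be the least Hausdorff distance between $X$ and a congruent copy of $Y$. We always have $d_{GH}\le d_{H,iso}$. The main theorem of \cite{MVW} states that $d_{H,iso}\le\frac54d_{GH}$ on the line. Since Rote's algorithm \cite{Rote} computes $d_{H,iso}$ there in $O(n\log n)$ time, this gives a $\frac54$-approximation of $d_{GH}$. The inequality is tight, and its authors conjectured that beating the factor $\frac54$ is NP-hard.

For $d\ge2$ the ratio $d_{H,iso}/d_{GH}$ is unbounded \cite{Memoli}. Majhi \cite{Majhi} nevertheless found a constant-factor approximation of $d_{GH}$ in the plane. Approximation within a factor less than $3$ is NP-hard for metric trees \cite{AFNSW}; see \cite{Schmiedl,BGP} for further hardness results on non-Euclidean inputs. For bijections in place of correspondences, Hall and Papadimitriou \cite{HP} give a $2$-approximation on the line. They also remark that the factor-$3$ hardness proof of \cite{PS} in $\R^3$ adapts to that problem.

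\paragraph{Our Contribution}
In Theorem~\ref{thm:main} we compute $d_{GH}$ on the line exactly, in the same $O(n\log n)$ time as the $\frac54$-approximation. The conjecture of \cite{MVW} is therefore false unless $\mathrm P=\mathrm{NP}$. The running time is optimal (Theorem~\ref{thm:lb}). As in \cite{MVW}, we fix an extremal pair of edges and study crossings. Our pair is chosen differently, and we use it to describe an optimal correspondence completely (Theorem~\ref{thm:twist}).

We then show that computing $d_{GH}$ is strongly NP-hard for every $d\ge2$ (Theorem~\ref{thm:plane}), and that every constant approximation factor is NP-hard to achieve for $d\ge4$ (Theorem~\ref{thm:four}).

\section{Isometries vs Twists of the Line}

In this section and the next, $X,Y\subset\R$ and $D>0$. A \emph{gap} of a set is an open interval between two consecutive points.

\subsection{Bands}
For an edge $e=(x,y)$, put $u(e)=x+y$ and $v(e)=x-y$. The distortion of two edges $e,e'$ equals
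\begin{equation}\label{eq:uv}
\min\bigl\{|u(e)-u(e')|,\ |v(e)-v(e')|\bigr\}.
\end{equation}

\begin{definition}[Band]
A \emph{band} is the set of all edges whose $v$-value, or of all edges whose $u$-value, lies in a given closed interval of length $D$. An interval $[a,b]$ \emph{serves} a point of $X$ or $Y$ if that point lies on an edge $e\in X\times Y$ with $v(e)\in[a,b]$.
\end{definition}

Some band is a correspondence exactly when $2d_{H,iso}\le D$. Thus for $D<2d_{H,iso}$, every band misses a point.

Besides translations, we use three symmetries. The \emph{flip} $Y\mapsto-Y$ exchanges $u$ and $v$. The \emph{swap} of $X$ with $Y$ negates $v$. The \emph{mirror} $(X,Y)\mapsto(-X,-Y)$ negates both $u$ and $v$.

\subsection{Twists}
A twist follows a translation, except near one gap of $Y$, where it follows a reflection.

\begin{definition}[Twist]\label{def:twist}
Take a gap $(y^-,y^+)$ of $Y$ of length $\gamma>D$, points $q\le y^-$ and $q'\ge y^+$ of $Y$, and points $\xi'\le p'<p\le\xi$ of $X$. Put
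\begin{align*}
a_0&=\xi-y^--D, & a&=\max\{a_0,\ p-q-D\},\\
b_0&=\xi'-y^++D, & b&=\min\{b_0,\ p'-q'+D\}.
\end{align*}
These data form a \emph{twist} if the following hold:
\begin{enumerate}
\item[(T1)] $a\le b$;
\item[(T2)] $X\cap(s+D-y^+,\,s-y^-)=\emptyset$ for some $s\in[p'+q'-D,\ p+q]$;
\item[(T3)] $[a,b]$ serves all points of $X\setminus[p-D,p'+D]$ and of $Y\setminus[q,q']$;
\item[(T4)] $[a_0,b]$ serves $X\cap[p-D,\xi')$, and $[a,b_0]$ serves $X\cap(\xi,p'+D]$.
\end{enumerate}
\end{definition}

The mirror image of a twist is a twist, with primed and unprimed points exchanged. From (T1) and $\gamma>D$ we get
\begin{equation}\label{eq:chain}
b-D\le\xi'-y^+<\xi-y^+<a_0\le a\le b\le b_0<\xi'-y^-<\xi-y^-\le a+D.
\end{equation}
Also $\xi\le y^-+b+D\le p'+2D-\gamma<p'+D$, and likewise $\xi'>p-D$.

\begin{lemma}[Distortion of a Twist]\label{lem:sound}
If a twist exists, then $2d_{GH}(X,Y)\le D$.
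\end{lemma}
\begin{proof}
Define the following subsets of $X\times Y$:
\begin{align*}
\F&=\{(x,y^-): s-y^-\le x\le\xi\}\cup\{(p,y): q\le y\le y^-\},\\
\F'&=\{(x,y^+): \xi'\le x\le s+D-y^+\}\cup\{(p',y): y^+\le y\le q'\},\\
\E&=\{(x,y): p-D\le x<\xi',\ a_0\le x-y\le b\},\\
\E'&=\{(x,y): \xi<x\le p'+D,\ a\le x-y\le b_0\},\\
\E_0&=\{(x,y): a\le x-y\le b\}.
\end{align*}
By (T2)--(T4), their union is a correspondence. We bound its distortion using \eqref{eq:uv} and \eqref{eq:chain}.

On $\E_0\cup\E\cup\E'$ we have $v\in[a_0,b_0]$, and $b_0<a_0+D$. On $\F$ we have $s\le u\le\xi+y^-<p'+y^+\le s+D$, so by symmetry $u\in[s,s+D]$ on $\F\cup\F'$. The edges of $\F$ have $x>p'\ge\xi'$, so they satisfy $b_0<v\le a+D$. Hence $v\in[a,a+D]$ on $\F\cup\E_0\cup\E'$.

Up to the mirror, it remains to compare $e\in\F$ with $e'=(x',y')\in\E$. Here $v(e)>v(e')$. If $e=(x,y^-)$, then $v(e)\le a_0+D\le v(e')+D$. Now let $e=(p,y)$. Since $v(e')\ge a_0>x'-y^+$, we have $y'\le y^-$, so $u(e')<p'+y^-<s\le u(e)$. The two positive numbers $u(e)-u(e')$ and $v(e)-v(e')$ have sum $2(p-x')\le2D$. One of them is therefore at most $D$.
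\end{proof}

\begin{example}[A Twist Beating Every Isometry]
The following instance is adapted from the tightness construction in \cite{MVW}. Let $X=\{-103,0,1,3\}$, $Y=\{-100,0,8,9\}$, and $D=6$. The only bands covering both $0,9\in Y$ are $\{-6\le v\le0\}$ and $\{3\le u\le9\}$. They miss $1$ and $-103$, respectively, so $d_{H,iso}>3$. The gap $(0,8)$ carries a twist with $p=\xi=3$, $q=0$, $p'=\xi'=0$, $q'=9$, and $s=3$. So $d_{GH}\le3$.
\end{example}

\section{Computing Gromov-Hausdorff Distance in $\R^1$}

We work in the real RAM model, and write $D^*=2d_{GH}(X,Y)$ and $D_0=2d_{H,iso}(X,Y)$. Isometric subsets of the line are congruent, so $D^*<D_0$ implies $D^*>0$.

\begin{theorem}[Exact Computation]\label{thm:main}
For $X,Y\subset\R$ with at most $n$ points each, $d_{GH}(X,Y)$ can be computed deterministically in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Compute $D_0$ by running Rote's algorithm \cite{Rote} on $Y$ and on $-Y$. By Lemma~\ref{lem:values} below, either $D^*=D_0$ or $D^*$ is a difference of two members of a list of $O(n)$ numbers. Once this list is sorted, the difference of any given rank can be selected in $O(n)$ time \cite{FJ}. By Theorem~\ref{thm:decide}, after $O(n\log n)$ preprocessing, the inequality $D^*\le D$ can be tested in $O(n)$ time for any $D\in(0,D_0)$. A binary search over the $O(n^2)$ ranks finds the least difference in $(0,D_0)$ that passes the test. This is $D^*$. If there is none, then $D^*=D_0$.
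\end{proof}

\subsection{Existence of a Twist}

\begin{theorem}[Twist]\label{thm:twist}
If $D^*\le D<D_0$, then, possibly after a flip and a swap, there is a twist.
\end{theorem}

Throughout this subsection we assume $D^*\le D<D_0$ and scale so that $D=1$. For a correspondence, let $w_u=\max u-\min u$ and $w_v=\max v-\min v$. Among all correspondences of distortion at most $1$, choose $\C$ to minimize $\min\{w_u,w_v\}$.

After a flip, $w_v\le w_u$. After a translation, $\max v=h$ and $\min v=-h$. No band is a correspondence, so $h>\frac12$. Choose edges $T=(x_T,y_T)$ and $B=(x_B,y_B)$ of $\C$ with $v(T)=h$ and $v(B)=-h$. Their $u$-values are
\[ u_T=2y_T+h=2x_T-h,\qquad u_B=2y_B-h=2x_B+h. \]
By \eqref{eq:uv}, and after a swap if needed, $0\le u_B-u_T\le1$. The mirror preserves all these conventions and exchanges $T$ with $B$.

Put $m=1-h<\frac12$. Call an edge \emph{free} if $|v|\le m$; if $m<0$, no edge is free. For edges of $\C$, \eqref{eq:uv} gives
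\begin{equation}\label{eq:TB}
v>m\ \Rightarrow\ |u-u_B|\le1,\qquad v<-m\ \Rightarrow\ |u-u_T|\le1.
\end{equation}
In particular, the non-free edges of $\C$ have $u\in[u_T-1,u_B+1]$.

\begin{lemma}[Long Gap]\label{lem:gap}
We have $0<x_T-x_B\le1$. There is a gap $(y^-,y^+)\subseteq(y_T,y_B)$ of $Y$ of length $\gamma>1$, and it satisfies $y_B-y^-\ge h$ and $y^+-y_T\ge h$.
\end{lemma}
\begin{proof}
We have $x_T-x_B=h-\frac12(u_B-u_T)>0$, which is at most $1$ if $h\le1$. If $h>1$, no edge is free, so $2h\le w_u\le2+u_B-u_T$ and the same bound follows.

Consider $(x,y)\in\C$ with $|v|>\frac12$. This edge is not free, so $x=\frac12(u+v)\in[y_T-\frac12,y_B+\frac12]$. If $v>\frac12$, then \eqref{eq:TB} also gives
\[ x_B-\tfrac12=\tfrac12(u_B-1-h)\le y<\tfrac12\bigl(u_B+\tfrac12\bigr)<x_T+\tfrac12. \]
So $y$ is within $\frac12$ of $x_B$ or $x_T$. By the mirror, the same holds if $v<-\frac12$.

The band $\{|v|\le\frac12\}$ therefore covers $Y$, and it must miss a point of $X\cap[y_T-\frac12,y_B+\frac12]$. That point is farther than $\frac12$ from $Y$. So it lies in a gap $(y^-,y^+)\subseteq(y_T,y_B)$ longer than $1$.

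The last two inequalities are clear if $h\le1$. Let $h>1$. Since $w_u\ge2h$, some $(x,y)\in\C$ has $u\ge u_T-1+2h$. Then $u>u_T+1$, so $v\ge h-1$ by \eqref{eq:TB}. Also $2y=u-v\ge u_B-2+h=2y_B-2$, so $y>y^-$ and hence $y\ge y^+$. Thus
\[ 2y^++h-1\le u\le u_B+1=2y_B-h+1. \]
This gives $y_B-y^+\ge h-1$, so $y_B-y^->h$. The other inequality is its mirror image.
\end{proof}

We now name the points of the twist. Let
\[ \A=\{(x,y)\in\C: y\le y^-,\ x-y>m\},\qquad \A'=\{(x,y)\in\C: y\ge y^+,\ x-y<-m\}. \]
Then $T\in\A$ and $B\in\A'$. Choose $(p,q)\in\A$ with $q$ least, and $(p',q')\in\A'$ with $q'$ greatest. Let $\xi$ be the greatest $x$ occurring in $\A$, and $\xi'$ the least $x$ occurring in $\A'$. An edge of $\A$ has $x\ge u_B-1-y^->x_B$. Consequently,
\begin{equation}\label{eq:A}
x_B<x\le y^-+h\ \text{ on }\A,\qquad q\le y_T,\qquad x_B<p\le x_T\le\xi,
\end{equation}
and the mirror statements hold for $\A'$.

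\begin{lemma}[Crossing]\label{lem:cross}
Every non-free edge of $\C$ has $y\in[q,q']$. Moreover, $p'<p$, $m\ge0$, and (T2) holds.
\end{lemma}
\begin{proof}
Following McShane's extension formula \cite{McShane}, let
\[ f(t)=\min_{(x,y)\in\C}\bigl(y+\tfrac12+|t-x|\bigr). \]
This function is $1$-Lipschitz, and $|f(x)-y|\le\frac12$ on $\C$ because $Dist(\C)\le1$. Let $\bar y=\frac12(y^-+y^+)$. Since $f(p)<\bar y<f(p')$, there is a $c$ strictly between $p$ and $p'$ with $f(c)=\bar y$. Then
\begin{equation}\label{eq:cone}
|y-\bar y|\le|x-c|+\tfrac12\qquad\text{for all }(x,y)\in\C.
\end{equation}
In particular, $|x-c|\ge\frac12(\gamma-1)$ for all $x\in X$. As $x_B\le c\le x_T$, applying \eqref{eq:cone} to $T$ and $B$ gives $u_B-\frac12\le c+\bar y\le u_T+\frac12$. Hence
\[ I:=\bigl[c-\tfrac12(\gamma+1),\ c+\tfrac12(\gamma+1)\bigr]\supseteq[u_T-y^+,\ u_B-y^-]. \]

We claim that every non-free $(x,y)\in\C$ lies in $I\times[q,q']$. By the mirror, assume $y\le y^-$. Then $x\ge u_T-1-y^->u_T-y^+$, and $x\le y^-+h\le u_B-y^-$ by Lemma~\ref{lem:gap}. If $v>m$, then $y\ge q$ by the choice of $q$. If $v<-m$, then $2y=u-v>u_T-1+m=2y_T\ge2q$. This proves the claim.

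Consider the two bands
\[ V=\{|v-(c-\bar y)|\le\tfrac12\},\qquad U=\{|u-(c+\bar y)|\le\tfrac12\}. \]
An edge with $\bigl||x-c|-|y-\bar y|\bigr|\le\frac12$ lies in $V$ if $x-c$ and $y-\bar y$ have the same sign, and in $U$ if they have opposite signs. By \eqref{eq:cone} and the definition of $I$, this inequality holds for the edges
\[ (x,y^\pm)\ \text{ with }x\in I,\qquad (p,y)\ \text{ with }q\le y\le y^-,\qquad (p',y)\ \text{ with }y^+\le y\le q'. \]
So both bands cover $X\cap I$. The set $Y\cap[q,q']$ is covered by $V$ if $p<p'$, and by $U$ if $p'<p$.

Suppose $p<p'$. Then $V$ contains $(p,q)$, which has $v>m$, and $(p',q')$, which has $v<-m$. So $V$ also contains all free edges. By the claim, $V$ is a correspondence, which is impossible. Hence $p'<p$. The band $U$ misses some point, and by the claim this point lies on a free edge. Hence $m\ge0$.

Finally, take $s=c+\bar y-\frac12$. Applying \eqref{eq:cone} to $(p,q)$ and $(p',q')$ gives $p'+q'-1\le s\le p+q$. The interval in (T2) is $\{x:|x-c|<\frac12(\gamma-1)\}$, which misses $X$.
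\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Every non-free edge of $\C$ has $x\in[p-1,p'+1]$.
\end{lemma}
\begin{proof}
We now know that $h\le1$. By the mirror, it suffices to treat a non-free edge $(x_1,y_1)\in\C$ with $y_1\le y^-$. First, $x_1\le y^-+h<y^+-h+1\le p'+1$. If the edge is in $\A$, then $x_1>x_B\ge x_T-1\ge p-1$.

Otherwise it has $v<-m$, so $x_1\ge u_T-1-y^-$. Suppose that $x_1<p-1$. Form a new correspondence by replacing each $(x,y)\in\A$ with the two edges $(x,y_B)$ and $(x_1,y)$. By \eqref{eq:A}, the first has $-h<v<-m$. So does the second, since
\[ -h<u_B-2-2y^-\le u_T-1-2y^-\le x_1-y<p-1-q\le-m. \]
The interval $[-h,m]$ has length $1$. The only remaining edges with $v$ outside it are the old edges $e$ with $v(e)>m$ and $Y$-endpoint at least $y^+$. For such an edge,
\[ 2y^+<u(e)\le u_B+1,\qquad v(e)\le u_B+1-2y^+\le u_T+2-2y^+<h. \]
Therefore $0<v(e)-(x_1-y)\le3-2\gamma<1$. Also $x<y^+$ and $y_B\le y_T+h+\frac12<y^++1$, so
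\[ u(e)-1\le u_B<x+y_B<2y^++1<u(e)+1. \]
By \eqref{eq:uv}, the new correspondence has distortion at most $1$. It has $w_v<2h$, contrary to the choice of $\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Both $\xi-y^-$ and $p-q$ are at most $h$, so $a\le-m$. Likewise $b\ge m$. This gives (T1). Lemma~\ref{lem:cross} gives (T2). By Lemmas~\ref{lem:cross} and~\ref{lem:exchange}, the points named in (T3) lie on free edges, so (T3) holds.

For (T4), by the mirror, consider $(x,y)\in\C$ with $x<\xi'\le x_B$. This edge is in neither $\A$ nor $\A'$. If $y\ge y^+$, then $x\ge y^+-m>y^-+h\ge x_T$, which is false. So $y\le y^-$ and $x-y\le m\le b$. We are done unless $x-y<a_0$.

In that case $x<\xi-1$. Take $(\xi,\tilde y)\in\A$. Its $v$-value is at least $a_0+1>(x-y)+1$, so \eqref{eq:uv} forces $\xi+\tilde y\le x+y+1$. Thus
\[ a_0\le\xi-y-1\le x-\tilde y<\xi-\tilde y-1\le-m\le b, \]
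and $[a_0,b]$ serves $x$ through the edge $(x,\tilde y)$.
\end{proof}

\subsection{Locating a Twist}

We return to a general $D$. We show that $(p,q)$ and $(p',q')$ come from a short list that does not depend on $D$.

\begin{definition}[Candidates]
Let $x\in X$ lie in a gap $(y^-,y^+)$ of $Y$ of length $\gamma$. Let $\hat x$ be the greatest point of $X$ less than $x-\gamma$, or $-\infty$ if there is none. Let $y$ be the least point of $Y$ greater than $\hat x+y^+-x$; note that $y\le y^-$. We call $(x,y)$ a \emph{left candidate}. \emph{Right candidates} are defined by the mirror.
\end{definition}

\begin{lemma}[Isolation]\label{lem:isolate}
If $D<D_0$, every twist has the following properties and their mirror images.
\begin{enumerate}
\item[(a)] The point $p-D$ lies in a component $(x^\circ,x^*)$ of $\R\setminus X$ longer than $D$, where $x^\circ=-\infty$ is allowed.
\item[(b)] Every point of $Y$ less than $q$ is at most $x^\circ-a$.
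\item[(c)] The interval $[a,b]$ contains $\min X-\min Y$ or $\max X-\max Y$.
\item[(d)] If $0\in[a,b]$, then $[\xi',\xi]\subset(y^-,y^+)$ and $(p,q)$ is a left candidate.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:chain}, the interval $[b-D,b]$ serves the points in (T3) and in the first half of (T4). It serves $X\cap[\xi',\xi]$ through $y^+$, and $Y\cap[y^+,q']$ through $p'$. It also serves $X\cap(\xi,p'+D]$: by (T4) if $b=b_0$, and through $q'$ if $b=p'-q'+D$. So it must fail at some $y\in Y\cap[q,y^-]$. Let $(x^\circ,x^*)$ be the component of $\R\setminus X$ containing $[y+b-D,y+b]$. Then
\begin{equation}\label{eq:iso}
x^\circ<y^-+b_0-D=\xi'-\gamma<p-\gamma<p-D\le q+a\le q+b<x^*.
\end{equation}

(b) By (T3), a point $y<q$ of $Y$ has a partner $x\in[y+a,y+b]$. Then $x<x^*$, so $y+a\le x\le x^\circ$.

(c) The band $\{s\le u\le s+D\}$ contains $\F\cup\F'$. It covers $X\cap[p-D,\xi')$ through $y^+$, since $p-D+y^+>p+q\ge s$ and $\xi'+y^+\le s+D$. Likewise it covers $X\cap(\xi,p'+D]$. So it misses a point named in (T3). By the mirror, assume $\min X<p-D$ or $\min Y<q$.

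Each of these inequalities implies the other. Indeed, under (T3), a point $x<p-D$ has a partner $y\le x-a<q$, and a point $y<q$ has a partner $x\le x^\circ<p-D$. Thus $[a,b]$ serves both minima. Serving $\min X$ gives $\min X-\min Y\ge a$, and serving $\min Y$ gives $\min X-\min Y\le b$.

(d) The inclusion follows from \eqref{eq:chain}, and $\hat p=x^\circ$ by \eqref{eq:iso}. By (b), a point $y<q$ of $Y$ satisfies $y\le x^\circ+D+q-p<x^\circ+y^+-p$. On the other hand, (T2) and \eqref{eq:iso} give $q\ge\xi'+y^+-D-p>x^\circ+y^+-p$.
\end{proof}

\subsection{Finding a Twist}

A \emph{frame} is obtained by choosing whether to flip and whether to swap, and then translating to align either the minima or the maxima of the two sets. There are eight frames. By Theorem~\ref{thm:twist} and Lemma~\ref{lem:isolate}(c), if $D^*\le D<D_0$, then some frame has a twist with $a\le0\le b$.

Fix a frame. For a point $z$ of $X$ or $Y$, let $\lo(z)$ be the greatest non-positive and $\hi(z)$ the least non-negative $v$-value of an edge at $z$. Missing values are $-\infty$ and $\infty$, respectively. We call the edges attaining these values \emph{neighbor edges}. For $a\le0$, the least $b\ge0$ such that $[a,b]$ serves a set $Z$ is
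\begin{equation}\label{eq:serve}
\max\bigl(\{0\}\cup\{\hi(z): z\in Z,\ \lo(z)<a\}\bigr),
\end{equation}
where the value $\infty$ means that there is no such $b$. Let $\mathcal N$ consist of the neighbor edges and the candidates. It has $O(n)$ members. The preprocessing sorts $X$ and $Y$, computes $\mathcal N$, and sorts $\mathcal N$ by $u$ and by $v$. It takes $O(n\log n)$ time.

\begin{theorem}[Decision]\label{thm:decide}
After this preprocessing, for any $D\in(0,D_0)$ one can decide in $O(n)$ time whether $D^*\le D$.
\end{theorem}
\begin{proof}
We run the following procedure in each frame.

\paragraph{The procedure.}
Split $X$ into \emph{islands} at its gaps longer than $D$. The convex hulls of the islands and the complementary open intervals are the \emph{cells}. A \emph{site} is a gap $G=(y^-,y^+)$ of $Y$, longer than $D$, such that $X\cap G$ is non-empty and lies in one island $M$ of diameter less than $2D$.

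For a site, let $(x^\circ,x^\bullet)$ be the union of the hull of $M$ with its two adjacent cells. Points of $X$ and $Y$ outside this interval are \emph{remote}. Put
\[ \Gamma=\{t\in[0,D]: X\cap(y^-+t,\ y^++t-D)=\emptyset\}. \]
This is $[0,D]$ with the open intervals $(x-y^++D,\ x-y^-)$, for $x\in X\cap G$, removed. At each site, perform three steps.
\begin{enumerate}
\item For each left candidate $(p,q)$ with $p\in G$, find the least $t\in\Gamma$ with $t\ge p-q$. Let $\xi$ be the greatest point of $X$ not exceeding $y^-+t$, so that $p\le\xi<y^+$. Define $a_0,a$ as in Definition~\ref{def:twist}. Either $t=p-q$ or $t=\xi-y^-$, so $a=t-D\le0$. Keep the candidate only if $t$ exists, $p-D\le\min M$, and all points of $Y$ less than $q$ are at most $x^\circ-a$.

Treat the right candidates $(p',q')$ by the mirror rule. This gives $\xi'$, $b_0$, and $b\in\Gamma$.

\item For each kept left candidate, compute the least $\beta\ge0$ such that $[a,\beta]$ serves the remote points and $[a_0,\beta]$ serves $M\cap(-\infty,y^-]$.

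For each kept right candidate, compute the greatest $\alpha\le0$ such that $[\alpha,b_0]$ serves $M\cap[y^+,\infty)$. Also compute the least $\sigma\ge p'+q'-D$ with $\sigma+D-y^--y^+\in\Gamma$. Missing values are $\beta=\infty$, $\alpha=-\infty$, and $\sigma=\infty$.

\item Accept if a kept left candidate and a kept right candidate satisfy
\begin{equation}\label{eq:accept}
\beta\le b,\qquad a\le\alpha,\qquad\sigma\le p+q.
\end{equation}
\end{enumerate}

\paragraph{Acceptance implies $D^*\le D$.}
We check that an accepted pair gives a twist. We have $a\le0\le b$. Condition (T2) holds with $s=\sigma$, and it implies $p'<p$. A point named in (T3) is either remote or a point of $Y$ in $(x^\circ,q)\cup(q',x^\bullet)$. In the second case it is served through $x^\circ$ or $x^\bullet$, by Step~1. A point $x<\xi'$ of $X$ is remote, or lies in $M\cap(-\infty,y^-]$, or lies in $(y^-,\xi')$. In the last case $x<y^++b-D$, so $b\in\Gamma$ gives $0<x-y^-\le b$. Thus $[a_0,b]$ serves $x$ in all three cases. The other half of (T4) follows in the same way, and Lemma~\ref{lem:sound} applies.

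\paragraph{$D^*\le D$ implies acceptance.}
Take a frame and a twist with $a\le0\le b$. By Lemma~\ref{lem:isolate}(a) and its mirror, $M=X\cap[p-D,p'+D]$ is separated from the rest of $X$ by gaps longer than $D$. It has no such gap itself, because it contains $p$ and lies in $[p-D,p+D)$. So $M$ is an island of diameter less than $2D$. From $a\le0\le b$ we get $[q,q']\subseteq[p-D,p'+D]$. Hence the gap of the twist is a site, and every remote point is named in (T3). By Lemma~\ref{lem:isolate}(d), $(p,q)$ and $(p',q')$ are candidates at this site.

Every point $x>\xi$ of $X$ is served by $[a,b_0]$. Since $x-y^->b_0$, its partner is at least $y^+$, so $x\ge y^++a$. As $\xi\le y^-+a+D<y^++a$, it follows that $a+D\in\Gamma$, and that the values $\xi,a_0,a$ computed in Step~1 are at most those of the twist. Likewise, the computed $b_0,b$ are at least those of the twist. Both candidates are then kept, by Lemma~\ref{lem:isolate}(b). The first two inequalities of \eqref{eq:accept} follow from (T3) and (T4). The number $s$ of (T2) satisfies
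\[ 0<p'-y^-\le s+D-y^--y^+\le p-y^++D<D, \]
so $\sigma\le s\le p+q$.

\paragraph{Running time.}
An island of diameter less than $2D$ meets at most three gaps of $Y$ longer than $D$. So the sizes $|M|$ sum to $O(n)$ over all sites. One pass through the presorted lists gives each site its own sorted sublists. Then $\Gamma$, Step~1, and the values $\sigma$ take $O(|M|)$ time by merging. By \eqref{eq:serve} and its mirror, running maxima and minima give $\alpha$, and the contribution of $M$ to $\beta$, in the same time.

The contribution of the remote points to $\beta$ is found for all sites in one sweep. Each value $a+D$ is the $v$-value of an edge of $\mathcal N$, so all the values $a$ can be listed in increasing order in $O(n)$ time. Insert the points $z$ in order of $\lo(z)$. Maintain the greatest inserted $\hi(z)$ in each cell, and the four cells for which this number is greatest. These numbers only increase, so an insertion costs $O(1)$. The remote points of a site are those outside three cells. So \eqref{eq:serve} can be read off in $O(1)$ time when the sweep reaches $a$.

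For Step~3, order both kinds of candidates at a site by $v$. Then $a$ and $\beta$ are non-decreasing along the left candidates, while $b$ and $\alpha$ are non-decreasing along the right candidates. For each left candidate, the first two inequalities of \eqref{eq:accept} therefore select a suffix of the right candidates, and the start of this suffix only moves forward. Suffix minima of $\sigma$ decide the third inequality. This takes $O(|M|)$ time.
\end{proof}

\begin{lemma}[Critical Values]\label{lem:values}
Let $\Lambda$ list, over all eight frames, the points of $X$ and $Y$ and the $u$- and $v$-values of $\mathcal N$. If $D^*<D_0$, then $D^*$ is a difference of two members of $\Lambda$.
\end{lemma}
\begin{proof}
Take a frame and a twist for $D=D^*$ with $a\le0\le b$. In the proof of Lemma~\ref{lem:sound}, keep only the neighbor edges of $\E_0\cup\E\cup\E'$. Together with $\F\cup\F'$, they still form a correspondence, and its distortion must be exactly $D^*$. Its only edges outside $\mathcal N$ have the form $(p,y)$ with $q<y<y^-$, or the mirror form.

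Suppose $D^*$ is attained by such an edge $(p,y)$ and an edge $(x',y')$. The function $y\mapsto\bigl||p-x'|-|y-y'|\bigr|$ is convex on each side of $y'$. So its maximum on $[q,y^-]$ is attained at $q$, at $y^-$, or at $y'$, and in each case the corresponding edge is in $\F$. Hence either $D^*=|p-x'|$, or we may replace $(p,y)$ by an edge of $\mathcal N$. Repeat this for the other edge if needed, and apply \eqref{eq:uv}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Its running time cannot be improved.

\begin{theorem}[Tightness of the Running Time]\label{thm:lb}
Deciding whether $d_{GH}(X,Y)=0$ on the line requires $\Omega(n\log n)$ steps in the algebraic computation tree model.
\end{theorem}
\begin{proof}
For $P,Q\subset[0,1]$, the sets $P\cup\{-1,5\}$ and $Q\cup\{-1,5\}$ are congruent exactly when $P=Q$. Testing the equality of two $n$-element sets requires $\Omega(n\log n)$ steps \cite{BenOr}.
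\end{proof}

\section{Hardness of Gromov-Hausdorff Distance in Higher Dimensions}

Each reduction builds sets $X_0,Y_0$ and then adds two distant \emph{anchors} to both, giving $X,Y$. By Lemma~\ref{lem:anchor} in the appendix, the anchors force every correspondence of small distortion to nearly preserve the first two coordinates. Hardness in one dimension carries over to all higher dimensions.

\subsection{Exact Computation in $\R^2$}

\begin{theorem}[Hardness in the Plane]\label{thm:plane}
Deciding whether $d_{GH}(X,Y)<1$ for $X,Y\subset\R^2$ is NP-hard, even when all coordinates are polynomially bounded multiples of $\frac15$. There is no fully polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Take a 3SAT formula with variables $z_1,\dots,z_\nu$. Replace its $j$th clause $\ell_{-1}\vee\ell_0\vee\ell_1$ by the clause $w_{j,-1}\vee w_{j,0}\vee w_{j,1}$ in new variables, together with the three clauses $\neg w_{j,t}\vee\ell_t$. This preserves satisfiability.

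We represent variables by distinct lines and clauses by distinct integer points. The variable $z_i$ is the horizontal line at height $4i$. The variable $w_{j,t}$ is the line through $(7\nu j,0)$ with direction $(3t,4)$. The clause $w_{j,-1}\vee w_{j,0}\vee w_{j,1}$ is the point $(7\nu j,0)$. If $\ell_t$ is a literal of $z_i$, the clause $\neg w_{j,t}\vee\ell_t$ is the point $(7\nu j+3ti,4i)$. Each clause thus lies on the lines of its variables.

Identify the two literals of a variable with the two unit vectors along its line. These vectors lie in $\frac15\mathbb Z^2$. Let $N$ be the diameter of the set of clause points, rounded up, and let $W=400N^2$. Put
\[ Y_0=\{WP+e: P\text{ a clause},\ e\text{ a literal of }P\},\qquad X_0=Y_0\cup\{WP: P\text{ a clause}\}, \]
and add anchors as in Lemma~\ref{lem:anchor}, with $K=2$.

Suppose a correspondence has distortion less than $2$. By Lemma~\ref{lem:anchor}, it matches each center $WP$ to a point $WP+e_P$, where $e_P$ is a literal of $P$. If $e_P$ and $e_Q$ were opposite literals of one variable, the four points involved would be collinear and the two edges would have distortion exactly $2$. So the chosen literals are consistent, and the formula is satisfiable.

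Conversely, take a satisfying assignment. Match every point of $Y$ to itself, and match $WP$ to $WP+e_P$ for a true literal $e_P$ of $P$. A pair of edges involving at most one center has distortion at most $1$. For two centers, let $\theta=(P-Q)/|P-Q|$. If $e_P$ and $e_Q$ are both parallel to $\theta$, they are true literals of the same variable. They are then equal, and the distortion is $0$. Otherwise one of them, say $e_P$, has $|\det(e_P,\theta)|\ge1/(5N)$, so $|\langle e_P,\theta\rangle|\le1-1/(50N^2)$. By \eqref{eq:taylor}, the distortion is at most
\[ |\langle e_P-e_Q,\theta\rangle|+\frac4W\le2-\frac1{100N^2}. \]
Hence $d_{GH}\le1-1/(200N^2)$ for satisfiable formulas, and $d_{GH}\ge1$ otherwise.
\end{proof}

\subsection{Approximation in $\R^4$}

We use a theorem of Krokhin and Opr\v{s}al \cite{KO}: for every odd $k\ge3$, it is NP-hard to distinguish graphs that have a homomorphism to the $k$-cycle from graphs that are not $3$-colorable.

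The geometric mechanism is that motion transverse to a long segment barely changes its length. This effect underlies the examples of \cite{Memoli} and the independently reflected clusters of \cite{Majhi}. Here we use it to rotate clusters.

\begin{theorem}[No Constant Factor]\label{thm:four}
For every constant $C\ge1$, it is NP-hard to approximate $d_{GH}(X,Y)$ within a factor of $C$ for $X,Y\subset\mathbb Z^4$.
\end{theorem}
\begin{proof}
Fix a positive integer $K$ and an odd $k>48K$. Let $\mu$ be the set of $k$th roots of unity, and write $\R^4=\R^2\times\mathbb C$.

\paragraph{Rings.}
A \emph{ring} has a base point $P\in\R^2$, a radius $r$, and a phase $\phi$ with $|\phi|=1$. It contributes $\{P\}\times r\mu$ to $X_0$ and $\{P\}\times r\phi\mu$ to $Y_0$. Two rings of radii $r,r'$ whose base points are at distance $\Delta$ have \emph{coupling} $\kappa=rr'/\Delta$. For $|z|=|z'|=1$, the squared distance from $(P,rz)$ to $(P',r'z')$ is
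\[ \Delta^2+(r-r')^2+rr'|z-z'|^2. \]
Multiply $z,z'$ by unit complex numbers $\omega,\omega'$. The squared distance changes by at most $2rr'|\omega-\omega'|$, and both distances are at least $\Delta$. So
\begin{equation}\label{eq:up}
\text{the distance changes by at most }\kappa|\omega-\omega'|.
\end{equation}
If $z=z'=1$ and $\Delta\ge r+r'$, the squared distance changes by exactly $rr'|\omega-\omega'|^2$, and both distances are at most $\sqrt2\,\Delta$. In this case
\begin{equation}\label{eq:down}
\text{the distance changes by at least }\tfrac13\kappa|\omega-\omega'|^2.
\end{equation}

\paragraph{Wires.}
Put
\[ A=Kk^2,\quad r=2A,\quad R=8A^2,\quad S=2rR,\quad H=2R^2,\quad\delta=4rR/k. \]
Take a graph with vertices $1,\dots,\nu$ and edges $1,\dots,\eta$.

The \emph{wire of vertex $i$} consists of rings of radius $R$ and phase $1$ based at $(tS,iH)$. Here $t$ ranges over the even integers in $[0,2\eta]$ and over the numbers $2j-1$ for the edges $j$ at $i$.

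For an edge $j$ with ends $i<i'$, let $\ell=(i'-i)H-2\delta$. This is a multiple of $2r$, and $\ell\ge R^2$. The \emph{wire of edge $j$} consists of rings of radius $r$ and phase $e^{\pi\mathrm i\tau/\ell}$ based at
\[ \bigl((2j-1)S,\ iH+\delta+\tau\bigr),\qquad\tau=0,2r,4r,\dots,\ell. \]
The only other rings with this first coordinate are one on the wire of $i$ and one on the wire of $i'$. We call them the \emph{sockets} of $j$.

Consecutive rings on a wire have coupling at least $A$. Each end of an edge wire has coupling $k/4$ with its nearby socket. In all these pairs, $\Delta$ is at least the sum of the radii. We add anchors as in Lemma~\ref{lem:anchor}. The instance has polynomial size.

\paragraph{A homomorphism gives distortion at most $1$.}
Let $\chi$ be a homomorphism to the cycle $\mathbb Z/k\mathbb Z$, and put $\omega_i=(-e^{\pi\mathrm i/k})^{\chi(i)}\in\mu$. Adjacent vertices satisfy $|\omega_i+\omega_{i'}|\le\pi/k$. Rotate the rings of vertex $i$ by $\omega_i$. On the wire of an edge with lower end $i$, rotate the ring of phase $\phi$ by $\omega_i\phi$. Fix the anchors. This defines a bijection $X\to Y$ that preserves distances to the anchors and distances within a ring. We bound the other pairs by \eqref{eq:up}.

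Rings on the same vertex wire have equal rotations. Rings on different vertex wires have $\kappa\le R^2/H=\frac12$. A ring on an edge wire has $\kappa\le rR/S=\frac12$ with every ring of a different first coordinate. Two rings on the same edge wire have $|\omega-\omega'|\le\pi\Delta/\ell$, so they contribute at most $\pi r^2/\ell<1$. Finally, a ring on an edge wire and either socket of that wire have $\kappa\le k/4$ and $|\omega-\omega'|\le\pi/k+\pi\Delta/\ell$. They contribute at most $\pi/4+\pi rR/\ell<1$.

\paragraph{Distortion at most $K$ gives a $3$-coloring.}
Distinct base points differ by at least $2r>K+1$ in some coordinate. So, by Lemma~\ref{lem:anchor}, a correspondence of distortion at most $K$ matches points only within their own ring. For each ring, of radius $\varrho$ say, choose a partner $(P,\varrho\omega)$ of $(P,\varrho)$. Write $\omega=\phi\zeta$ with $\zeta\in\mu$.

For consecutive rings on a wire, \eqref{eq:down} gives $|\omega-\omega'|\le\sqrt{3K/A}=\sqrt3/k$. Their phases differ by at most $2\pi r/R^2<1/k$. So $|\zeta-\zeta'|<4/k\le2\sin(\pi/k)$, which forces $\zeta=\zeta'$. Thus $\omega$ has a constant value $\omega_i$ on the wire of vertex $i$, and opposite values at the two ends of each edge wire.

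Applying \eqref{eq:down} at the two sockets of an edge $\{i,i'\}$ now gives
\[ |\omega_i+\omega_{i'}|\le2\sqrt{12K/k}<1. \]
Split the unit circle into three arcs of length $2\pi/3$. The sum of two points of one arc has modulus at least $1$. So coloring each vertex $i$ by the arc containing $\omega_i$ is a proper $3$-coloring.

\paragraph{Rounding.}
In the two cases of \cite{KO} we therefore have $d_{GH}\le\frac12$ and $d_{GH}>K/2$, respectively. Move each point by at most $1$ to an integer point. This changes $d_{GH}$ by at most $2$. So it is NP-hard to distinguish $d_{GH}\le\frac52$ from $d_{GH}>K/2-2$. Taking $K\ge5C+4$ proves the theorem.
\end{proof}

\section{Conclusions and Future Work}

On the line, one twist accounts for the entire difference between $d_{GH}$ and $d_{H,iso}$, and it can be found as fast as the points can be sorted. Exact computation is NP-hard in every higher dimension. Constant-factor approximation is possible in the plane \cite{Majhi} and NP-hard for $d\ge4$. We leave open whether it is possible for $d=3$, and whether the plane admits a polynomial-time approximation scheme. Our exchange arguments do not preserve bijections, so they do not settle the bijective problem of \cite{HP} on the line.

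\appendix
\section{Additional Lemmas}

\begin{lemma}[Long Segments]
If $w\ne0$, $|z|\le|w|/2$, and $\theta=w/|w|$, then
\begin{equation}\label{eq:taylor}
0\le|w+z|-|w|-\langle z,\theta\rangle\le|z|^2/|w|.
\end{equation}
\end{lemma}
\begin{proof}
The middle expression equals $(|z|^2-\langle z,\theta\rangle^2)/(|w+z|+|w|+\langle z,\theta\rangle)$, and this denominator is at least $|w|$.
\end{proof}

\begin{lemma}[Anchors]\label{lem:anchor}
Let $d\ge2$, and let $X_0,Y_0\subset\R^d$ lie in the ball of integer radius $\rho\ge K\ge1$ about the origin. Put $L=100\rho^2$. Form $X,Y$ by adding $P_1=(L,0,\dots,0)$ and $P_2=(0,2L,0,\dots,0)$ to both sets. Then a correspondence of distortion at most $K$ matches each $x\in X_0$ only to points $y\in Y_0$ with $|x_i-y_i|\le K+1$ for $i=1,2$.
\end{lemma}
\begin{proof}
Consider the set of distances from a point to all points of its own set. For a point of the ball, for $P_1$, and for $P_2$, it is within Hausdorff distance $2\rho$ of
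\[ \{0,L,2L\},\qquad\{0,L,\sqrt5L\},\qquad\{0,2L,\sqrt5L\}, \]
respectively. These three sets are at mutual Hausdorff distance at least $(\sqrt5-2)L>4\rho+K$. Matched points have distance sets within Hausdorff distance $K$, so each anchor is matched to itself and to nothing else. By \eqref{eq:taylor}, for $z$ in the ball, $|z-P_i|$ is within $\frac1{100}$ of $iL-z_i$. Comparing the edge $(x,y)$ with $(P_i,P_i)$ gives the bound.
\end{proof}

\end{document}
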